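\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dom}{{\partial\Omega}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\begin{frontmatter}

\title{Constructive description of Hardy--Sobolev spaces by dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rotkevich's characterization of Hardy--Sobolev spaces on strongly convex domains by polynomial approximation. It uses dilations, an explicit polynomial kernel and the maximum principle, and needs neither pseudoanalytic continuation nor the $T1$ theorem.
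\end{abstract}

\begin{keyword}
Hardy--Sobolev spaces \sep polynomial approximation \sep Cauchy--Leray--Fantappi\`e integral \sep square function
\MSC[2020] 32E30 \sep 41A10
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper is concerned with the Hardy--Sobolev spaces
\[
H^l_p(\Omega)=\{f:\ \partial^\alpha f\in H^p(\Omega)\text{ for }|\alpha|\le l\},\qquad 1<p<\infty,\quad l\in\N,
\]
on a strongly convex domain $\Omega\subset\C^n$. For $C^3$ boundaries, A.~Rotkevich \cite[Theorem 5.1]{R16} proved that $f\in H^1(\Omega)$ belongs to $H^l_p(\Omega)$ exactly when there are holomorphic polynomials $P_{2^k}$ of degree at most $2^k$ with
\begin{equation}\label{cond}
\int_\dom\Big(\sum_{k=1}^\infty 2^{2lk}|f(z)-P_{2^k}(z)|^2\Big)^{p/2}d\sigma(z)<\infty .
\end{equation}
Our aim is a simpler proof of this theorem. It requires only a $C^2$ boundary.

The planar theorem is due to E.~M.~Dyn'kin \cite{D81}, and \cite{R16} follows his method of pseudoanalytic continuation. That proof constructs two continuations of $f$, invokes Dzyadyk's approximation of the Cauchy kernel and a maximal estimate of Dyn'kin, and establishes an area inequality outside $\Omega$ by an operator-valued $T1$ theorem (see also \cite{R17}). The later paper \cite{R20} extends the result to strictly pseudoconvex Runge domains of class $C^2$, again through continuation and an exterior area inequality. We use convexity throughout and do not recover that extension.

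Our argument stays in $\overline\Omega$. Taylor's formula along rays represents $f$ through functions that are already holomorphic on larger copies of $\Omega$, and these are approximated by summing a geometric series. The converse follows from a pointwise Bernstein inequality. Besides textbook facts, we quote only the Cauchy--Leray--Fantappi\`e formula, the Fefferman--Stein maximal inequality and the classical area inequality in the unit disc. We keep two ideas from the earlier work. The combination of pointwise maximal bounds with summation over scales comes from \cite{D81,R16}. Inserting a polynomial of one variable into the kernel comes from N.~A.~Shirokov (see \cite{Sh93,R16}).

Section~\ref{s:not} fixes the notation. Section~\ref{s:clf} derives the two pointwise estimates from the Cauchy--Leray--Fantappi\`e formula. Section~\ref{s:dil} introduces the radial square function and the representation by dilations, and Section~\ref{s:main} proves the characterization (\ref{cond}). In Appendix~\ref{s:app} the square function estimates are reduced to the disc.

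\section{Notation and definitions}\label{s:not}

Let $\Omega=\{\rho<0\}\subset\C^n$, $n\ge2$, be a bounded convex domain, where $\rho\in C^2$, $d\rho\neq0$ on $\dom$, and the real Hessian of $\rho$ is positive definite near $\dom$. Put $\delta(w)=\dist(w,\dom)$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\rho$ and on fixed exponents such as $p$ and $l$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

After a translation, $\{|w|<R_1\}\subset\Omega\subset\{|w|<R_2\}$. For $z\in\dom$ and $0\le r<1$, the ball with centre $rz$ and radius $R_1(1-r)$ lies in $\Omega$ by convexity. Hence
\begin{equation}\label{ray}
\delta(rz)\asymp|z-rz|\asymp1-r .
\end{equation}

Let $\sigma$ be surface measure on $\dom$ and $\norm{\cdot}_p$ the norm of $L^p(\sigma)$. For $1\le p<\infty$, the Hardy space $H^p(\Omega)$ consists of the holomorphic $F$ with
\[
\norm{F}_{H^p}=\sup_{0<t<\varepsilon}\norm{F}_{L^p(\{\rho=-t\})}<\infty ,
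\]
where $\varepsilon>0$ is small and fixed. Such an $F$ has nontangential limits almost everywhere, its nontangential maximal function lies in $L^p(\sigma)$, and $\norm{F}_{H^p}\asymp\norm{F}_p$ \cite{St72}. In particular, $F(r\,\cdot)\to F$ in $L^p(\sigma)$ as $r\to1$.

To sum over scales we use $\kappa(x)=\min(x,1/x)^{1/2}$. Both $\sum_k\kappa(2^kt)$ and $\int_0^\infty\kappa(2^kt)\,dt/t$ are bounded by absolute constants. The Cauchy--Schwarz inequality therefore gives, for nonnegative $a_k$ and $a(t)$,
\begin{align}
\int_0^1\Big(\sum_k\kappa(2^kt)a_k\Big)^2\frac{dt}t&\lesssim\sum_ka_k^2,\label{schur1}\\
\sum_k\Big(\int_0^1\kappa(2^kt)a(t)\frac{dt}t\Big)^2&\lesssim\int_0^1a(t)^2\frac{dt}t.\label{schur2}
\end{align}

\section{The Cauchy--Leray--Fantappi\`e formula}\label{s:clf}

For $\xi\in\dom$ and $w\in\overline\Omega$ let
\[
v(\xi,w)=\langle\partial\rho(\xi),\xi-w\rangle=\sum_{j=1}^n\partial_j\rho(\xi)(\xi_j-w_j).
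\]
Every $h\in H^1(\Omega)$ satisfies
\begin{equation}\label{clf}
h(w)=\int_\dom\frac{h(\xi)\,dS(\xi)}{v(\xi,w)^n},\qquad w\in\Omega,
\end{equation}
where $dS=(2\pi i)^{-n}\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}$ has a bounded density with respect to $\sigma$. See \cite[Ch.~IV, \S3]{Ra86} for $h$ continuous on $\overline\Omega$; the general case follows by dilation.

Strong convexity enters through the inequality
\begin{equation}\label{rev}
\RE v(\xi,w)\gtrsim\delta(w)+|\xi-w|^2 .
\end{equation}
Indeed, $\RE v$ is comparable to the distance from $w$ to the tangent hyperplane at $\xi$, which is at least $\delta(w)$. Also, for small fixed $\eta,c>0$, Taylor's formula gives
$0\ge\rho(\xi+\eta(w-\xi))\ge-2\eta\RE v+c\eta^2|\xi-w|^2$.

Since $|v|\lesssim|\xi-w|$, we may multiply $\rho$ by a small positive constant and assume from now on that
\begin{equation}\label{disc}
|v|^2\le\RE v .
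\end{equation}

We recall the standard geometry of $\dom$ (cf.\ \cite{LS14}). For $\xi,z,\zeta\in\dom$,
\[
v(\xi,\zeta)=v(\xi,z)+v(z,\zeta)+\langle\partial\rho(\xi)-\partial\rho(z),z-\zeta\rangle,
\]
and the last term is $O(|\xi-z||z-\zeta|)$. Taking $\zeta=\xi$ and using (\ref{rev}), we get $|v(\xi,z)|\asymp|v(z,\xi)|$. The same identity then shows that $d(\xi,z)=|v(\xi,z)|+|v(z,\xi)|$ is a quasimetric. Choose orthonormal coordinates $(x,y,s)\in\R^{2n-2}\times\R\times\R$ centred at $z$ in which $v(z,\cdot)$ is a positive multiple of $s+iy$. Near $z$ the boundary is a graph $s=O(|x|^2+y^2)$, on which $d(\cdot,z)\asymp|x|^2+|y|$. So the quasiballs $B(z,t)=\{\xi\in\dom:d(\xi,z)<t\}$ satisfy $\sigma(B(z,t))\asymp t^n$ for $0<t\le1$.

Thus $(\dom,d,\sigma)$ is a space of homogeneous type. Let $Mh(z)$ be the supremum of the averages of $|h|$ over the quasiballs $B(z,t)$. The Fefferman--Stein inequality for such spaces \cite{GLY09} states that
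\begin{equation}\label{fs}
\Big\|\Big(\sum_k(Mh_k)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_p,\qquad1<p<\infty .
\end{equation}
If $r\mapsto h_r$ is continuous from $[0,1)$ to $C(\dom)$, the sums in (\ref{fs}) may be replaced by integrals against $(1-r)\,dr$. To see this, take Riemann sums on $[0,r_1]$ and then let $r_1\to1$.

\begin{lemma}\label{l:ker}
Let $m>0$, $h\in L^1(\sigma)$, $w\in\Omega$ and $z\in\dom$. Then
\[
\int_\dom\frac{|h(\xi)|\,d\sigma(\xi)}{|v(\xi,w)|^{n+m}}\lesssim\frac{|w-z|^n}{\delta(w)^{n+m}}\,Mh(z).
\]
\end{lemma}

\begin{proof}
Put $s=|w-z|\ge\delta(w)$. Since $|v(\xi,z)-v(\xi,w)|\lesssim s$ and $|v(\xi,w)|\gtrsim\delta(w)$,
\[
s+d(\xi,z)\lesssim s+|v(\xi,w)|\lesssim\frac{s}{\delta(w)}|v(\xi,w)| .
\]
It remains to split $\dom$ by the quasiballs $B(z,2^js)$, $j\ge0$, which gives
\[
\int_\dom\frac{|h(\xi)|\,d\sigma(\xi)}{(s+d(\xi,z))^{n+m}}\lesssim\sum_{j\ge0}(2^js)^{-m}Mh(z)\lesssim s^{-m}Mh(z).
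\]
\qed
\end{proof}

\subsection{Polynomial approximation of the kernel}

Put $u=1-v(\xi,w)$, so that $1/v=1+u+u^2+\dotsb$. We replace this series by its de la Vall\'ee Poussin mean. For $N\in\N$ define
\[
E_N=\frac1N\sum_{j=N}^{2N-1}u^j=\frac{u^N(1-u^N)}{Nv},\qquad
V_Nh(w)=\int_\dom h(\xi)\Big(\frac{1-E_N}{v}\Big)^ndS(\xi).
\]
As a polynomial in $u$, the function $1-E_N$ is divisible by $1-u=v$. Hence $V_Nh$ is a polynomial in $w$ of degree at most $2nN$, with coefficients bounded by $C_N\norm{h}_1$.

\begin{lemma}\label{l:jack}
There is $c>0$ such that, for $h\in H^1(\Omega)$, $z\in\dom$, $0\le r<1$ and $t=1-r$,
\[
|h(rz)-V_Nh(rz)|\lesssim(Nt)^{-1/2}e^{-cNt}Mh(z).
\]
\end{lemma}

\begin{proof}
Take $w=rz$. By (\ref{disc}), (\ref{rev}) and (\ref{ray}),
\[
|u|^2=1-2\RE v+|v|^2\le1-\RE v\le e^{-2ct}.
\]
The two expressions for $E_N$ now give $|E_N|\le e^{-cNt}\min\big(1,2/(N|v|)\big)$. Therefore
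\[
\Big|\frac1{v^n}-\Big(\frac{1-E_N}v\Big)^n\Big|\le\frac{2^n|E_N|}{|v|^n}\lesssim\frac{e^{-cNt}}{N^{1/2}|v|^{n+1/2}} .
\]
Apply (\ref{clf}), Lemma~\ref{l:ker} with $m=1/2$, and (\ref{ray}). \qed
\end{proof}

\subsection{Derivatives of polynomials}

The next proof is a weighted form of the classical Bernstein--Walsh argument, carried out on a circle inside $\Omega$.

\begin{lemma}\label{l:bern}
Let $Q$ be a polynomial of degree at most $N$, where $N\ge2$, and let $|\alpha|=m\ge1$. For $z\in\dom$, $0\le r<1$ and $t=1-r$,
\[
|\partial^\alpha Q(rz)|\lesssim\min(N,1/t)^m\,MQ(z).
\]
\end{lemma}

\begin{proof}
Differentiating (\ref{clf}) and applying Lemma~\ref{l:ker}, we get
\begin{equation}\label{der}
|\partial^\alpha Q(w)|\lesssim|w-z|^n\delta(w)^{-n-m}MQ(z),\qquad w\in\Omega .
\end{equation}
By (\ref{ray}), this settles the case $t\ge1/N$.

Let $t<1/N$. Being a bounded $C^2$ domain, $\Omega$ is a union of open balls of a fixed radius $r_0$. Let $w_0$ be the centre of one that contains $rz$, and put
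\[
w(\lambda)=w_0+\lambda(rz-w_0),\qquad s=1-1/N .
\]
On the circle $|\lambda|=s$ we have $\delta(w(\lambda))\ge r_0/N$, $|\lambda|^N\ge1/4$ and
\[
|w(\lambda)-z|\lesssim|1-\lambda|+t\le2|1-\lambda|=2|\lambda-s^2|/s .
\]
So (\ref{der}) shows that on this circle the function
\[
\Phi(\lambda)=\frac{\partial^\alpha Q(w(\lambda))}{\lambda^N(\lambda-s^2)^n}
\]
satisfies $|\Phi|\lesssim N^{n+m}MQ(z)$. It is holomorphic for $|\lambda|\ge s$ and vanishes at infinity. By the maximum principle the same bound holds at $\lambda=1$, and hence
\[
|\partial^\alpha Q(rz)|=(1-s^2)^n|\Phi(1)|\lesssim N^mMQ(z).
\]
\qed
\end{proof}

\section{The method of dilations}\label{s:dil}

\subsection{The radial square function}

For $F$ holomorphic in $\Omega$ and $0\le r<1$ put
\[
D_rF(z)=\frac{d}{dr}F(rz)=\sum_{j=1}^nz_j\,\partial_jF(rz).
\]
Each $D_rF$ is holomorphic near $\overline\Omega$. The radial Littlewood--Paley function is
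\[
gF(z)=\Big(\int_0^1|D_rF(z)|^2(1-r)\,dr\Big)^{1/2},\qquad z\in\dom .
\]
The following estimates are of a well-known type; see \cite{AB88} for the ball. They are proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:lp}
Let $1<p<\infty$.
\begin{enumerate}
\item[\rm(a)] If $F\in H^p(\Omega)$, then $\norm{gF}_p\lesssim\norm{F}_p$.
\item[\rm(b)] If $F$ is holomorphic near $\overline\Omega$, then $\norm{F}_p\lesssim|F(0)|+\norm{gF}_p$.
\end{enumerate}
\end{lemma}

\subsection{Representation of Hardy--Sobolev functions}

\begin{lemma}\label{l:rep}
Let $f\in H^l_p(\Omega)$, and let $T$ be its Taylor polynomial of order $l$ at $0$. For almost every $z\in\dom$,
\[
f(z)=T(z)+\sum_{|\beta|=l}\frac{z^\beta}{\beta!}\,J(\partial^\beta f)(z),
\]
where
\[
JF(z)=2\int_0^1(1-r^2)^l\,(D_rF)(rz)\,dr .
\]
\end{lemma}

\begin{proof}
Taylor's formula for $s\mapsto f(sz)$ gives, for $0<\tau<1$,
\[
f(\tau z)=T(\tau z)+\sum_{|\beta|=l}\frac{z^\beta}{\beta!}\int_0^\tau(\tau-s)^lD_s(\partial^\beta f)(z)\,ds .
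\]
For $F=\partial^\beta f$ we have $\int_0^1(1-s)^l|D_sF(z)|\,ds\le gF(z)$, which is finite almost everywhere by Lemma~\ref{l:lp}(a). So we may let $\tau\to1$ by dominated convergence. Finally, substitute $s=r^2$ and use $rD_{r^2}F(z)=(D_rF)(rz)$. \qed
\end{proof}

\section{Description of Hardy--Sobolev spaces by polynomials}\label{s:main}

\begin{theorem}[Rotkevich]\label{t:main}
Let $\Omega$ be a strongly convex domain of class $C^2$, $1<p<\infty$ and $l\in\N$. A function $f\in H^1(\Omega)$ belongs to $H^l_p(\Omega)$ if and only if (\ref{cond}) holds for some polynomials $P_{2^k}$ with $\deg P_{2^k}\le2^k$.
\end{theorem}

One may equally require $\deg P_{2^k}=2^k$, since adding sufficiently small multiples of $z_1^{2^k}$ preserves (\ref{cond}).

\begin{proof}
\emph{Sufficiency.} Assume (\ref{cond}). Then $P_{2^k}\to f$ in $L^p(\sigma)$. By (\ref{clf}), the convergence also holds locally uniformly in $\Omega$, with all derivatives. Put $Q_1=P_2$ and $Q_k=P_{2^k}-P_{2^{k-1}}$ for $k\ge2$. By (\ref{cond}),
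\[
A=\Big\|\Big(\sum_{k\ge1}2^{2lk}|Q_k|^2\Big)^{1/2}\Big\|_p<\infty .
\]
Fix $K\in\N$ and $|\beta|\le l$, and let $F=\partial^\beta P_{2^K}=\sum_{k\le K}\partial^\beta Q_k$. With $t=1-r$, Lemma~\ref{l:bern} gives on $\dom$
\[
t\,|D_rF|\lesssim\sum_kt\min(2^k,1/t)^{l+1}MQ_k\le\sum_k\kappa(2^kt)\,2^{lk}MQ_k ,
\]
because $\min(x,x^{-l})\le\kappa(x)$. Hence $(gF)^2\lesssim\sum_k2^{2lk}(MQ_k)^2$ by (\ref{schur1}), and $\norm{gF}_p\lesssim A$ by (\ref{fs}). Also $|F(0)|\lesssim\sum_k\norm{Q_k}_p\lesssim A$ by (\ref{clf}). Lemma~\ref{l:lp}(b) now yields
\[
\norm{\partial^\beta P_{2^K}}_{H^p}\lesssim A
\]
uniformly in $K$. Letting $K\to\infty$ on each interior level surface of $\rho$, we conclude that $\partial^\beta f\in H^p(\Omega)$.

\emph{Necessity.} Let $f\in H^l_p(\Omega)$. For $F=\partial^\beta f$ with $|\beta|=l$ define
\[
J_NF(z)=2\int_0^1(1-r^2)^l\,(V_ND_rF)(rz)\,dr .
\]
This is a polynomial of degree at most $2nN$; the integrals defining its coefficients converge because $\int_0^1(1-r)\norm{D_rF}_1\,dr\le\norm{gF}_1<\infty$. Lemma~\ref{l:jack} with $h=D_rF$ gives, almost everywhere on $\dom$,
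\begin{align*}
N^l|JF-J_NF|&\lesssim\int_0^1(Nt)^{l-1/2}e^{-cNt}M(D_{1-t}F)\,dt\\
&\lesssim\int_0^1\kappa(Nt)\,tM(D_{1-t}F)\,\frac{dt}t .
\end{align*}
Take $N=2^k$. By (\ref{schur2}), the integral form of (\ref{fs}), and Lemma~\ref{l:lp}(a),
\begin{align*}
\Big\|\Big(\sum_{k\ge1}2^{2lk}|JF-J_{2^k}F|^2\Big)^{1/2}\Big\|_p
&\lesssim\Big\|\Big(\int_0^1(MD_rF)^2(1-r)\,dr\Big)^{1/2}\Big\|_p\\
&\lesssim\norm{gF}_p\lesssim\norm{F}_p .
\end{align*}
Choose $k_0\in\N$ with $2^{k_0}\ge2n+l$. Put $P_{2^k}=0$ for $k\le k_0$, and
\[
P_{2^{k+k_0}}=T+\sum_{|\beta|=l}\frac{z^\beta}{\beta!}\,J_{2^k}(\partial^\beta f),\qquad k\ge1 .
\]
These polynomials have the required degrees. Since $f\in L^p(\sigma)$, Lemma~\ref{l:rep} and the last estimate give (\ref{cond}). \qed
\end{proof}

\appendix
\renewcommand*{\thesection}{\Alph{section}}

\section{Inequalities for the radial square function}\label{s:app}

Let $\D$ be the unit disc and $dA$ area measure. For $L>1$ and $|\zeta|=1$ put $\Gamma_L(\zeta)=\{\tau\in\D:|\tau-\zeta|<L(1-|\tau|)\}$. The area inequality of Marcinkiewicz and Zygmund \cite{MZ38} states that, for $1<p<\infty$ and $H\in H^p(\D)$,
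\begin{equation}\label{lusin}
\int_{\partial\D}\Big(\int_{\Gamma_L(\zeta)}|H'|^2dA\Big)^{p/2}|d\zeta|\le C_{p,L}\int_{\partial\D}|H|^p|d\zeta| .
\end{equation}
We deduce Lemma~\ref{l:lp} from it by integration over slices and the usual Littlewood--Paley duality.

\begin{proof}[of Lemma~\ref{l:lp}]
By Fatou's lemma applied to the dilations of $F$, we may assume in (a), too, that $F$ is holomorphic near $\overline\Omega$.

\emph{Slices.} For a unit vector $\theta$ let $U=U_\theta=\{\lambda\in\C:\lambda\theta\in\Omega\}$. The radial projections of $\dom$ onto the unit sphere and of $\partial U_\theta$ onto the unit circle are uniformly bi-Lipschitz. Surface measure $d\theta$ on the sphere is invariant under $\theta\mapsto e^{it}\theta$. Hence, for $\Phi\ge0$,
\[
\int_\dom\Phi\,d\sigma\asymp\int_{|\theta|=1}\int_{\partial U_\theta}\Phi(\lambda\theta)\,|d\lambda|\,d\theta .
\]
If $h(\lambda)=F(\lambda\theta)$, then $gF(\lambda\theta)=gh(\lambda)$, where $g$ is defined on $U$ by the same formula. So it suffices to prove (a) and (b) on $U$, uniformly in $\theta$.

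\emph{The Riemann map.} Let $\psi:U\to\D$ be conformal with $\psi(0)=0$, and put $G=-\log|\psi|$. Schwarz's lemma gives
\begin{equation}\label{schwarz}
\log(R_1/|\lambda|)\le G(\lambda)\le\log(R_2/|\lambda|).
\end{equation}
Let $\mu$ be the Minkowski functional of $U$. It is the restriction of that of $\Omega$, which is $C^2$ away from $0$. By homogeneity, $|\nabla\mu|\gtrsim1$ and $\mu\Delta\mu\lesssim1$ uniformly in $\theta$. Thus, for a large fixed $q\ge1$,
\[
\Delta\mu^{-q}=q\mu^{-q-2}\big((q+1)|\nabla\mu|^2-\mu\Delta\mu\big)\ge0,\qquad\lambda\ne0,
\]
while $1-\mu$ is superharmonic by convexity. The functions $\mu^{-q}-1$, $G$ and $1-\mu$ vanish on $\partial U$ and are comparable to $1$ on $|\lambda|=R_1/2$. The maximum principle gives
\begin{equation}\label{green}
1-\mu\le\mu^{-q}-1\lesssim G\lesssim1-\mu\qquad\text{on }U\cap\{|\lambda|\ge R_1/2\}.
\end{equation}
By (\ref{schwarz}) and (\ref{green}), $1-|\psi|\asymp1-\mu\asymp\dist(\cdot,\partial U)$ throughout $U$. Koebe's theorem then gives $|\psi'|\asymp1$. Since $U$ and $\D$ are convex, $\psi$ is uniformly bi-Lipschitz between their closures.

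\emph{Proof of} (a). Let $h$ be holomorphic in $U$ and continuous on $\overline U$, and put $H=h\circ\psi^{-1}$. For $\lambda\in\partial U$ let $B_r$ be the disc with centre $r\lambda$ and radius $R_1(1-r)/2$. Every $\tau\in B_r$ satisfies $\dist(\tau,\partial U)\asymp|\tau-\lambda|\asymp1-r$. In particular, $\psi(B_r)\subset\Gamma_L(\psi(\lambda))$ for a fixed $L$. The mean value inequality, Fubini's theorem and a conformal change of variable give
\[
gh(\lambda)^2\lesssim\int_0^1\frac{dr}{1-r}\int_{B_r}|h'|^2dA\lesssim\int_{\bigcup_rB_r}|h'|^2dA\le\int_{\Gamma_L(\psi(\lambda))}|H'|^2dA .
\]
Now (\ref{lusin}) yields $\norm{gh}_{L^p(\partial U)}\lesssim\norm{h}_{L^p(\partial U)}$.

\emph{Proof of} (b). We may assume $h(0)=0$. Let $1/p+1/p'=1$. By M.~Riesz's projection theorem there is a holomorphic polynomial $W$ with $\norm{W}_{L^{p'}(\partial\D)}\le1$ such that
\[
\norm{h}_{L^p(\partial U)}\lesssim\Big|\int_{\partial\D}H\overline W\,|d\zeta|\Big|
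=4\Big|\int_\D H'\,\overline{W'}\log\frac1{|\zeta|}\,dA\Big|
=4\Big|\int_Uh'\,\overline{\varphi'}\,G\,dA\Big| .
\]
Here $\varphi=W\circ\psi$, and the first equality is checked on monomials. Write the points of $U$ as $r\lambda$ with $\lambda\in\partial U$. Then $dA\lesssim r\,dr\,|d\lambda|$, and $rG(r\lambda)\lesssim1-r$ by (\ref{schwarz}) and (\ref{green}). Hence
\[
\norm{h}_{L^p(\partial U)}\lesssim\int_{\partial U}gh\cdot g\varphi\,|d\lambda|\le\norm{gh}_{L^p(\partial U)}\norm{g\varphi}_{L^{p'}(\partial U)}\lesssim\norm{gh}_{L^p(\partial U)},
\]
where the last step is (a) for $\varphi$ with exponent $p'$. \qed
\end{proof}

\end{document}
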